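# Graph Sketching with Private Probes: A Short Proof for Approximate Minimum Degree Orderings

Claude

*Autonomous unpublished manuscript*

## Abstract

Fahrbach, Miller, Peng, Sawlani, Wang, and Xu showed that a $(1+\epsilon)$-approximate greedy minimum degree ordering of an $n\times n$ matrix with $m$ nonzeros can be computed in $O(m\log^5 n\,\epsilon^{-2})$ time. Their degree sketch requires pivots that are independent of its randomness, so they combine it with a second degree estimator and a decorrelation procedure.

We give a short proof that needs neither addition. Each vertex estimates its degree by probing its own random buckets in shared hash tables, and the algorithm pivots greedily on these estimates. The tables are accurate for all vertex sets at once, and the probes of a vertex do not affect the ordering until that vertex is eliminated. The only outside tool is the bounded differences inequality, and the expected running time improves to $O(m\log^4 n\,\epsilon^{-2})$.

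## 1 Introduction

Randomized data structures are usually analyzed against an *oblivious adversary*, who fixes the updates before any coins are tossed. A greedy algorithm is an *adaptive adversary*: it asks the data structure for the best item and then updates that very item. This distinction matters for cardinality sketches, which adaptive inputs can defeat [AC24].

The minimum degree algorithm for sparse Gaussian elimination [GL89] is a natural example. It repeatedly takes a vertex of least degree, joins its neighbors into a clique, and removes it. The graph can become dense, so a nearly-linear time algorithm must estimate degrees from an implicit representation. Fahrbach et al. [FMP+18] gave the first such algorithm with an approximation guarantee. Much of their proof is spent on making the pivots independent of the sketch used to find them.

**Main Results.** We reprove their main theorem [FMP+18, Theorems 1.2 and 5.1], saving a logarithmic factor in the expected time.

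**Theorem 1.1.** *Let $A$ be an $n\times n$ matrix with $m$ nonzeros and nonzero structure $G$, and let $0<\epsilon\le 1$. There is an algorithm that runs in expected time $O(m\log^4 n\,\epsilon^{-2})$ and, with high probability, outputs a $(1+\epsilon)$-approximate greedy minimum degree ordering of $G$. The same guarantee can be achieved in worst-case time $O(m\log^5 n\,\epsilon^{-2})$.*

**Techniques.** The proof in [FMP+18] has three parts:

- a dynamic minimum-key sketch, with a quantile estimator and a potential function for the expected cost of merges;
- a separate sampling algorithm that estimates one degree with fresh randomness;
- a decorrelation layer that buckets the vertices, samples exponential order statistics, trims a candidate list, and charges calls to the second estimator to the pivots.

We use one sketch, draw all its randomness at the start, and let the pivots depend on it. The second and third parts disappear, and the merges need only the usual small-to-large count. What makes this possible is that the random choices of a vertex enter no other vertex's estimate. Our argument is specific to greedy elimination, and we do not claim that the sketch withstands arbitrary adaptive adversaries.

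**Organization.** Section 2 fixes notation and discusses earlier work, and Section 3 motivates the construction. Section 4 presents the algorithm and proves its approximation guarantee. Section 5 bounds its running time.

## 2 Preliminaries

As in [FMP+18], the matrix is symmetric with nonzero diagonal. Thus $G=(V,E)$ is undirected, $V=[n]=\{1,\dots,n\}$, and $n+|E|\le m\le n^2$. We assume $n\ge2$. We also assume $\epsilon\ge 1/n$, since this value already forces an exact minimum degree at each step. *High probability* means failure probability $O(n^{-a})$ for any desired constant $a$.

**Lemma 2.1 (Bounded differences [McD89]).** *Let $f$ be a real function of $r$ independent random variables, and suppose that changing any one variable changes $f$ by at most $b$. Then for all $\lambda>0$,*
$$\Pr\big[\,|f-\mathbb E f|>\lambda\,\big]\le 2\exp\left(-\frac{2\lambda^2}{rb^2}\right).$$

### 2.1 Fill Graphs and Clique Covers

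To *pivot* a vertex is to make its neighbors pairwise adjacent and then delete it. The graph left after a sequence of pivots is the *fill graph*. For a remaining vertex $u$, let $\deg^+(u)$ be its degree in the current fill graph and let $N[u]$ be its neighborhood there, including $u$ itself. We write $d(u)=|N[u]|=\deg^+(u)+1$.

We use the classical representation of the fill graph as a union of cliques [GL89, CFF21].

**Definition 2.2.** The *clique cover* is a list of vertex sets, called *cliques*. Initially it contains $\{u\}$ for each vertex and $\{u,w\}$ for each edge of $G$. Pivoting $v$ merges all cliques containing $v$ into one and removes $v$ from the result.

At all times, every remaining vertex $u$ satisfies
$$N[u]=\bigcup_{C\ni u}C. \tag{1}$$
This holds initially. If it holds before $v$ is pivoted, then the new clique is $N[v]\setminus\{v\}$. The union in (1) therefore becomes $(N[u]\cup N[v])\setminus\{v\}$ when $u$ is a neighbor of $v$, and is unchanged otherwise, as required.

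### 2.2 Approximate Minimum Degree Orderings

**Definition 2.3 ([FMP+18]).** An ordering $(v_1,\dots,v_n)$ of $V$ is a *$(1+\epsilon)$-approximate greedy minimum degree ordering* if for every $t$, after pivoting $v_1,\dots,v_{t-1}$,
$$\deg^+(v_t)\le(1+\epsilon)\min_{u\text{ remaining}}\deg^+(u).$$

### 2.3 Related Works

**Computing Minimum Degree Orderings.** Cummings, Fahrbach, and Fatehpuria [CFF21] compute an exact ordering in $O(nm)$ time and show that this is essentially optimal under the strong exponential time hypothesis. Samuelson, Kadosh, and Fairbanks [SKF26] attain the same time in linear space. To our knowledge, [FMP+18] contains the only earlier proof of a nearly-linear bound for Definition 2.3. From that paper we keep small-to-large merging and the scheme in which a clique notifies its members when its sketch changes.

**Estimating Cardinalities.** The sketch in [FMP+18] is based on Cohen's minimum-key estimator [Coh97]. Ours is based on *linear counting* [WVT90], which infers the size of a set from the number of hash buckets it occupies. Lemma 4.4 is the usual union bound showing that random bipartite graphs expand. Cherapanamjeri and Nelson [CN20] used the idea of building a structure that is good for all queries and reading a small random part of it. They draw a new sample for each query, whereas each of our vertices keeps one sample throughout.

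**Controlling Dependencies in Randomized Algorithms.** Lemma 4.5 is an instance of the standard leave-one-out technique. The proof of Lemma 5.2 is the threshold-shifting argument behind the sparse vector technique in differential privacy [DNR+09, LSL17]. Dhulipala, Li, and Liu [DLL23] apply that technique to graph peeling, with one noisy threshold per vertex. Using privacy to protect an algorithm's internal randomness goes back to Hassidim et al. [HKM+20]; see [BKM+22] for dynamic algorithms. We borrow these ideas but need none of these papers' theorems.

## 3 Overview

Hash the vertices into $M$ buckets. A set of size $s$ occupies an expected fraction
$$p_M(s)=1-(1-1/M)^s$$
of the buckets. When $M=\Theta(s)$, knowing this fraction up to a small additive error determines $s$ up to a small relative error. A vertex $u$ estimates the fraction for $N[u]$ by picking one random bucket, its *probe*, in each of several tables. By (1), a probed bucket is occupied by $N[u]$ exactly when it is occupied by some clique containing $u$. So when a bucket of a clique changes status, we need to notify only the members that probe it.

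**Accuracy.** With $O(\log n\,\epsilon^{-2})$ tables, the average occupied fraction is accurate for *every* set of size at most $M$. It is then harmless that the pivots depend on the hash functions. The pivots also depend on the probes of $u$. However, until $u$ is pivoted, the algorithm agrees with a run in which $u$ may never be chosen, and that run ignores the probes of $u$.

**Running Time.** A notification is expensive if many members of a clique probe the same bucket. This could happen because the clique is much larger than $M$. We therefore mark extra buckets as a clique grows past size $M$, so that from size $2M$ on all buckets are marked and nothing changes. It could also happen because the greedy process favors the survival of vertices with a particular probe. Adding one geometric random variable to each vertex's count limits this bias to a factor of two.

## 4 Choosing Pivots with Private Probes

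This section describes the algorithm ProbeMinDegree. It has a constant parameter $c\ge2$ and the following guarantees.

**Theorem 4.1.** *With probability at least $1-5n^{3-2c}$, ProbeMinDegree returns a $(1+\epsilon)$-approximate greedy minimum degree ordering.*

**Theorem 4.2.** *ProbeMinDegree can be implemented in expected time $O(m\log^4 n\,\epsilon^{-2})$.*

We prove the first theorem here and the second in Section 5. Figure 1 lists all of the algorithm's random choices.

> **Global Variables**
>
> 1. The accuracy $\eta=\epsilon/140$ and the number of repetitions $k=\lceil c\,\eta^{-2}\ln n\rceil$.
> 2. For each *scale* $M\in\{2,4,8,\dots,2^{\lceil\log_2 n\rceil}\}$, a set $I_M$ of $k$ tables with buckets $[M]$.
> 3. For each scale $M$, table $i\in I_M$, and vertex $u$, a *hash value* $h_i(u)$ and a *probe* $g_i(u)$, both uniform in $[M]$.
> 4. For each vertex $u$, an *offset* $Z_u$ with $\Pr[Z_u=z]=2^{-z-1}$ for $z=0,1,2,\dots$

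*Figure 1: Parameters and random choices. All choices are independent and are made once.*

**Definition 4.3.** In table $i\in I_M$, a clique $C$ *marks* the buckets
$$B_i(C)=h_i(C)\ \cup\ \{j\in[M]: j\le |C|-M\}.$$
A remaining vertex $u$ has a *hit* in table $i$ if $g_i(u)\in B_i(C)$ for some clique $C\ni u$. Its *score* at scale $M$ is
$$X_M(u)=Z_u+\big|\{i\in I_M: u\text{ has a hit in table }i\}\big|.$$
The triple $(M,X_M(u),u)$ is *eligible* if $X_M(u)\le k/2$ or $M$ is the largest scale.

> **ProbeMinDegree**$(G,\epsilon)$
>
> Input: graph $G$, error $\epsilon$.
>
> Output: elimination ordering $(v_1,\dots,v_n)$.
>
> 1. Make the random choices in Figure 1 and build the initial clique cover.
> 2. For $t=1$ to $n$, let $v_t$ be the vertex in the lexicographically least eligible triple, and pivot $v_t$.
> 3. Return $(v_1,\dots,v_n)$.

*Figure 2: The ordering algorithm.*

The clique cover is determined by the pivots made so far. Given the cover and the hash values, *the probes and offset of $u$ affect only the scores of $u$*. This is the sense in which they are private.

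### 4.1 Accuracy of the Scores

Call the hash values *good* if, for every scale $M$ and every $S\subseteq V$ with $1\le|S|\le M$,
$$\left|\frac1{kM}\sum_{i\in I_M}|h_i(S)|-p_M(|S|)\right|\le\eta. \tag{2}$$

**Lemma 4.4.** *The hash values are good with probability at least $1-2n^{3-2c}$.*

*Proof.* Fix $M$ and a set $S$ of size $s\le M$. The average in (2) has expectation $p_M(s)$. It is a function of $ks$ independent hash values, each of which can change it by at most $1/(kM)$. By Lemma 2.1, (2) fails with probability at most
$$2\exp(-2\eta^2kM^2/s)\le 2\exp(-2\eta^2ks)\le 2n^{-2cs}.$$
There are at most $n^s$ sets of size $s$, and together they contribute at most $2n^{(1-2c)s}\le2n^{1-2c}$. Sum over at most $n$ sizes and at most $n$ scales. ∎

**Lemma 4.5.** *With probability at least $1-5n^{3-2c}$, the following hold before every pivot, for every remaining vertex $u$ and every scale $M$:*
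$$X_M(u)/k\ \ge\ p_M(\min\{d(u),M\})-2\eta, \tag{3}$$
$$X_M(u)/k\ \le\ p_M(d(u))+3\eta\qquad\text{if }d(u)\le M. \tag{4}$$

*Proof.* Fix good hash values, a vertex $u$, and the probes and offsets of all other vertices. Consider the *shadow run*, in which $u$ stays in the graph but its triples are ignored, so that the other $n-1$ vertices are pivoted. This run is determined by what we have fixed. The real run makes the same pivots until it chooses $u$. Hence every state of the real run in which $u$ remains is one of the $n$ states of the shadow run, and it suffices to prove (3) and (4) for $u$ in those states.

Fix one such state and a scale $M$. Let $S$ consist of the first $\min\{d(u),M\}$ vertices of $N[u]$, and let
$$Y=\big|\{i\in I_M: g_i(u)\in h_i(S)\}\big|.$$
The set $S$ does not depend on the probes of $u$. Thus $Y$ is a sum of $k$ independent indicators, and $\mathbb E[Y/k]$ is the average in (2). By Lemma 2.1 and (2),
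$$|Y/k-p_M(|S|)|\le2\eta$$
except with probability $2\exp(-2\eta^2k)\le 2n^{-2c}$.

By (1), every table counted by $Y$ is a hit for $u$. So $X_M(u)\ge Y$, which gives (3). If $d(u)\le M$, then $S=N[u]$, and every clique $C\ni u$ has $|C|\le M$ and hence $B_i(C)=h_i(C)$. In this case $X_M(u)=Y+Z_u$, which gives (4) provided that $Z_u\le\eta k$. Finally,
$$\Pr[Z_u>\eta k]\le2^{-\eta k}\le\exp(-2\eta^2k)\le n^{-2c}.$$

A union bound over vertices, states, and scales shows that, for good hash values, the failure probability is at most $3n^{3-2c}$. Lemma 4.4 completes the proof. ∎

### 4.2 Analysis of the Greedy Choice

*Proof of Theorem 4.1.* Assume (3) and (4), and consider any step. Let $(M,X_M(v),v)$ be the least eligible triple, and let $u$ be a remaining vertex of minimum degree. We first show that the algorithm has found the right scale:
$$d(u)\le d(v)\le M\le5\,d(u). \tag{5}$$

Suppose that $d(v)>M$. Then $M$ is not the largest scale, and (3) gives $X_M(v)/k\ge1-1/e-2\eta>1/2$. This contradicts eligibility.

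Suppose that $M>5d(u)$. Then $M/2$ is a scale and $d(u)\le M/2$. Since $p_{M/2}(s)\le 2s/M$, (4) gives $X_{M/2}(u)/k\le2/5+3\eta\le1/2$. So $u$ has an eligible triple at a smaller scale, which contradicts minimality. This proves (5).

Next, $X_M(v)\le X_M(u)$, since otherwise $(M,X_M(u),u)$ would be a smaller eligible triple. By (3), (4), and (5),
$$p_M(d(v))-p_M(d(u))\le5\eta.$$
For integers $0\le s\le M-1$ we have $p_M(s+1)-p_M(s)=(1-1/M)^s/M\ge1/(eM)$. Therefore
$$\deg^+(v)-\deg^+(u)=d(v)-d(u)\le5e\eta M\le70\eta\,d(u)=\frac\epsilon2\big(\deg^+(u)+1\big).$$
If $\deg^+(u)\ge1$, the right side is at most $\epsilon\deg^+(u)$. If $\deg^+(u)=0$, it is less than $1$, so $\deg^+(v)=0$. In both cases $\deg^+(v)\le(1+\epsilon)\deg^+(u)$. ∎

## 5 Maintaining Scores Under Pivots

An *update* inserts one vertex into a clique or deletes one vertex from a clique. We show that there are few updates, and that each affects $O(1)$ vertices per table in expectation.

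### 5.1 Counting Updates

**Lemma 5.1.** *For any pivot sequence, the clique cover can be built and maintained with $O(m\log n)$ updates. The updates made for the $t$-th pivot are determined by the first $t$ pivots.*

*Proof.* There are at most $m$ initial cliques, and building them takes at most $2m$ insertions. Let the *weight* of a clique be the number of initial cliques merged to form it. To pivot $v$, take a heaviest clique $C^*$ containing $v$. Empty and discard every other clique containing $v$, deleting its vertices one at a time and inserting each into $C^*$ if it is absent. Then delete $v$ from $C^*$. All ties and processing orders are resolved by index.

A clique of weight $x$ has at most $2x$ vertices, so emptying it takes at most $4x$ updates. Charge four updates to each of its $x$ initial cliques. Whenever an initial clique is charged, the weight of the clique it belongs to at least doubles, so it is charged at most $\log_2m$ times. The total number of updates is at most $2m+4m\log_2m+n$. ∎

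### 5.2 Bounding the Bias of a Probe

**Lemma 5.2.** *Fix any hash values. Let $\mathcal E$ be the event that the first $t\ge0$ pivots form a given sequence, and suppose that $\Pr[\mathcal E]>0$. For every vertex $u$ outside this sequence, table $i\in I_M$, and bucket $j\in[M]$,*
$$\Pr[g_i(u)=j\mid\mathcal E]\le 2/M.$$

*Proof.* Let $j'\in[M]$. Take an outcome in $\mathcal E$ with $g_i(u)=j$, change $g_i(u)$ to $j'$, and increase $Z_u$ by one. For any clique cover, $u$ loses at most one hit, so none of its scores decreases and it becomes eligible at no new scale. The scores of the other vertices are unchanged. Since $u$ was not chosen in the first $t$ steps, induction on the steps shows that the first $t$ pivots stay the same.

This map on outcomes is injective and halves probabilities. Hence
$$\Pr[\mathcal E\text{ and }g_i(u)=j']\ \ge\ \tfrac12\Pr[\mathcal E\text{ and }g_i(u)=j].$$
Summing over $j'\in[M]$ proves the lemma. ∎

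### 5.3 Analysis of the Running Time

Let $K=k\lceil\log_2n\rceil=O(\log^2n\,\epsilon^{-2})$ be the total number of tables. We keep the data in Figure 3, storing all sets as balanced search trees.

> 1. For each clique, its vertices, size, and weight. For each vertex, the cliques containing it.
> 2. For each clique $C$ and table $i$, two trees on the vertices of $C$, one ordered by $h_i$ and one by $g_i$.
> 3. For each remaining vertex $u$ and table $i$, the number $\mathrm{count}_i(u)$ of cliques $C\ni u$ with $g_i(u)\in B_i(C)$.
> 4. The scores and the set of eligible triples.

*Figure 3: Data structures for ProbeMinDegree.*

The trees in item 2 let us test whether $j\in B_i(C)$ in $O(\log n)$ time. They also let us list the members of $C$ that probe bucket $j$, in $O(\log n)$ time plus $O(\log n)$ per vertex listed. A vertex $u$ has a hit in table $i$ exactly when $\mathrm{count}_i(u)>0$, so item 4 can be repaired in $O(\log n)$ time after a counter changes.

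*Proof of Theorem 4.2.* Making the random choices and setting up the structures for empty cliques takes $O(mK\log n)$ expected time. We may stop at once if some offset exceeds $k$, an event already counted as a failure in Lemma 4.5. All stored numbers then have $O(\log n)$ bits.

Consider an update that changes a clique from $D$ to $D\cup\{w\}$ or back, where $w\notin D$. For each table $i\in I_M$, we update the two trees and $\mathrm{count}_i(w)$ in $O(\log n)$ time. The only other counters that change belong to the vertices $u\in D$ whose probe $g_i(u)$ lies in
$$J=B_i(D\cup\{w\})\setminus B_i(D)\ \subseteq\ \{h_i(w),\ |D|+1-M\}.$$
We compute $J$, list these vertices, and adjust each of their counters by one.

To bound the length of this list, suppose that the update belongs to the $t$-th pivot, with $t=0$ for building the initial cover. Condition on the hash values and the first $t$ pivots. By Lemma 5.1, this determines all updates of the step, and with them $D$, $w$, and $J$. If $|D|\ge2M$, then $B_i(D)=[M]$, so $J$ is empty. Otherwise, Lemma 5.2 applies to every vertex of $D$ except possibly the current pivot, and the expected length of the list is at most
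$$1+|D|\cdot|J|\cdot\frac2M\le9.$$

Thus, if step $t$ makes $U_t$ updates, its conditional expected time is $O(U_tK\log n)$. This also covers selecting the pivot, removing its triples, and scanning the cliques that contain it, because there is at least one such clique and each of them is updated. By Lemma 5.1, $\sum_tU_t=O(m\log n)$ in every run. Taking expectations and summing over $t$ gives total expected time
$$O(mK\log^2n)=O(m\log^4n\,\epsilon^{-2}).\qquad∎$$

*Proof of Theorem 1.1.* The first claim follows from Theorems 4.1 and 4.2 with $c$ sufficiently large. For the second, make $R=\lceil2c\log_2n\rceil$ independent runs, cut each off at twice the expected time bound, and return the output of any run that finishes. The total time is $O(m\log^5n\,\epsilon^{-2})$. By Markov's inequality, the probability that no run finishes is at most $2^{-R}\le n^{-2c}$. By Theorem 4.1, the probability that some run returns an invalid ordering is at most $5Rn^{3-2c}$. ∎
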